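\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\de{\partial}
\def\R{\mathbb{R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Ri{\mathrm{Ri}}
\def\Pran{\mathrm{Pr}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\sfm{\mathsf{m}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The Miles--Howard criterion for viscous fluids]{The Miles--Howard criterion for viscous stratified shear flows\\ between no-slip walls}
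\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectral stability of stratified shear flows for the Navier--Stokes--Boussinesq equations in a channel with no-slip walls. We prove that a Richardson number larger than $1/4$ implies stability at large Reynolds number, for every Prandtl number $\Pran$, provided that it is large enough at the two walls. No monotonicity or spectral assumption is made on the shear. We also prove that a strong enough uniform stratification stabilizes any given shear at \emph{all} Reynolds numbers. For the plane Poiseuille flow, the Richardson number needed for this is comparable to $\max\{1,1/\Pran\}$, in agreement with predictions of Gage and Reid and of Zahn. The proofs transfer the symmetrization of Bianchini, Coti Zelati and Dolce from frequency space to the vertical variable.
\end{abstract}

\maketitle
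\tableofcontents

\section{Introduction}

This paper deals with the spectral stability of parallel shear flows in a stably stratified fluid that is both viscous and diffusive. In an ideal fluid, the theorem of Miles \cite{Miles} and Howard \cite{Howard} excludes growing modes whenever the Richardson number is at least $1/4$ everywhere. This criterion is routinely applied to real fluids, but its proof does not survive the addition of dissipation, however small. The eigenvalue problem jumps from second to sixth order \cite{Koppel}, and viscosity can be destabilizing. It causes the Tollmien--Schlichting instability of channel flows \cite{GGN}, and growing viscous modes have been computed in flows whose Richardson number exceeds $1/4$ everywhere \cite{ML,PCK}.

What remains of the criterion in a real fluid has been discussed since the 1960s by asymptotic and numerical means \cite{GR,Gage,TSL}. To our knowledge, no Richardson number criterion has been proved for general viscous shear flows.

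We work in the channel $-1<y<1$, with horizontal coordinates $(x,z)$. The background has velocity $U(y)e_x$ and buoyancy gradient $N^2(y)$, where
\[
U\in C^2([-1,1]),\qquad N\in C^1([-1,1]),\qquad N>0 .
\]
As usual, it is kept steady by a body force and a heat source. The linearized Navier--Stokes--Boussinesq equations are
\begin{equation}\label{eq:lin}
\begin{aligned}
(\de_t+U\de_x)\vv+U'v^y e_x+\nabla P&=b\,e_y+\nu\Delta\vv, &\qquad \nabla\cdot\vv&=0,\\
(\de_t+U\de_x)b+N^2v^y&=\kappa\Delta b, & (\vv,b)|_{y=\pm1}&=0 .
\end{aligned}
\end{equation}
Here $\vv$ and $b$ are the perturbations of the velocity and of the buoyancy, $\nu>0$ is the viscosity, or inverse Reynolds number, and $\kappa>0$ is the diffusivity. The Richardson and Prandtl numbers are
\[
\Ri(y)=\frac{N^2(y)}{|U'(y)|^2}\in(0,\infty],\qquad \Pran=\frac{\nu}{\kappa}.
\]

\subsection{Stability at finite Reynolds number and main results}
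A \emph{normal mode} is a nonzero solution of \eqref{eq:lin} of the form $\e^{st+i(k_xx+k_zz)}(\vv,b)(y)$ with $k_x,k_z\in\R$. We write $k=(k_x^2+k_z^2)^{1/2}$, and we call the mode \emph{damped} if $\Re s<0$. Modes with $k=0$ solve heat equations and are always damped. Our main result is the following.

\begin{theorem}\label{thm:MH}
Let $\Pran>0$ and $\Lambda\ge1$. There is a number $R_*=R_*(\Pran,\Lambda)$ such that the following holds. Assume that $\max N\le\Lambda\min N$ and that
\begin{equation}\label{eq:MH}
\Ri(y)>\frac14\quad\text{for all }y\in[-1,1],\qquad\qquad \Ri(\pm1)\ge R_* .
\end{equation}
Then there exists $\eps_0=\eps_0(U,N,\Pran)>0$ such that every normal mode with $\nu\le\eps_0k$ is damped. In particular, if the perturbations have given periods in $x$ and $z$, all normal modes are damped for every small enough $\nu$.
\end{theorem}

The shear need not be monotone, and its critical points may be degenerate. The second condition in \eqref{eq:MH} involves the two walls only, and it holds automatically if $U'(\pm1)=0$. The range $\nu\le\eps_0k$ contains the long waves of the Tollmien--Schlichting instability, for which $k\to0$ but $k/\nu\to\infty$. Every unstable mode of the inviscid problem persists for small $\nu$ (Remark \ref{rem:sharp}). The constant $1/4$ is therefore as sharp here as in the inviscid theory, where it is the threshold of the $\tanh$ mixing layer with constant $N$ \cite{Drazin}.

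For stronger stratification, no restriction on the Reynolds number is needed.

\begin{theorem}\label{thm:allRe}
There is a universal constant $c_0>0$ such that, if $N$ is constant and
\begin{equation}\label{eq:strong}
\|U'\|_{L^\infty}+\|U''\|_{L^\infty}\le c_0\,N\min\{1,\sqrt{\Pran}\},
\end{equation}
then all normal modes are damped, whatever the Reynolds number and the wave numbers.
\end{theorem}

The dependence on the Prandtl number in \eqref{eq:strong} cannot be improved.

\begin{corollary}\label{cor:Pois}
Let $U(y)=1-y^2$ and let $N$ be constant. There are universal constants $0<J_-<J_+$ such that, for every $\Pran>0$:
\begin{itemize}
\item if $N^2\min\{1,\Pran\}\ge J_+$, all normal modes are damped for every $\nu>0$;
\item if $N^2\min\{1,\Pran\}\le J_-$, there is a growing mode for some $\nu>0$.
\end{itemize}
\end{corollary}

That stratification stabilizes the Poiseuille flow at all Reynolds numbers was predicted for $\Pran=1$ by Gage and Reid \cite{GR}, using formal asymptotics. That the relevant parameter for $\Pran\ll1$ is the product $\Ri\,\Pran$ is Zahn's criterion \cite{Zahn}, which is widely used for stellar interiors.

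\begin{remark}
We do not compute $R_*$, $c_0$ or $J_\pm$, and we do not know whether the condition at the walls in \eqref{eq:MH} is necessary. Under \eqref{eq:MH} alone, we make no claim about modes with $0<k<\nu/\eps_0$. In a periodic channel, the linearization principle for parabolic systems \cite[Chapter 5]{Henry} turns our stability statements into nonlinear asymptotic stability, but we do not estimate the size of the basin of attraction.
\end{remark}

\subsection{Proof strategy and comparison with previous works}
In the inviscid case, the dynamics under the Miles--Howard condition has been described for the Couette flow \cite{YL,BCZD,BBCZD,CZN} and for monotone shears \cite{BCZD,EN}. The rigorous viscous results known to us that exploit the stratification concern the Couette flow without walls, see \cite{MSZ,ZZ} in two dimensions and \cite{CZDZ,CZDZW} in three. The no-slip channel is treated in \cite{MZZ} near the Couette flow with constant background temperature. For $\Pran\ll1$, energy stability is studied in \cite{GGB} within the low P\'eclet number approximation.

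Our starting point is the symmetrization of Bianchini, Coti Zelati and Dolce \cite{BCZD}, itself inspired by \cite{ADM}. For the inviscid Couette flow, they multiply vorticity and density by $p^{-1/4}$ and $p^{1/4}$, where $p$ is the symbol of $-\Delta$ in the moving frame. They then add a mixed term to the energy of the resulting $2\times2$ system. The functional so obtained is almost conserved, and it is coercive exactly when $\Ri>1/4$.

Fourier multipliers are ill suited to walls and to non-monotone shears. However, an internal wave with phase speed $c$ satisfies $|U-c|=Np^{-1/2}$. We therefore replace $p^{\pm1/4}$ by the functions $|U-c|^{\mp1/2}$, and let $y$ play the role of time. These are the weights in Howard's proof \cite{Howard}, as well as those that define wave action \cite{BG}. We use them in two ways.

First, we weight the energy by $|U-c|^{-1}$, truncated at the viscous scale. This removes the Reynolds stress outside the critical layers and creates no boundary terms. The remainders are controlled by a Hardy-type inequality that holds for solutions, though not for general functions. It expresses the fact that a wave with small intrinsic frequency is short, and hence strongly dissipated. This proves Theorem \ref{thm:allRe}, and it handles the walls and the critical points of $U$ in Theorem \ref{thm:MH}.

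Second, where $\Ri$ is merely larger than $1/4$, the remainders cannot be absorbed. There we use the functional of \cite{BCZD}, which is almost constant in $y$. It shows that a neutral mode concentrates its dissipation at the walls or in the critical layers, where it is asymptotic to a solution for the viscous Couette flow. We prove that such a layer strictly absorbs wave action, for every Prandtl number. The absorption factor is the one found by Booker and Bretherton \cite{BB}; see \cite{Hazel,BR} for numerical and asymptotic studies of the viscous layer. The reduction to neutral modes by homotopy is classical, and is used for vortex columns in \cite{GaSm}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the reduction to neutral modes and the weighted energy identity. In Section \ref{sec:strong} we prove the Hardy inequality, Theorem \ref{thm:allRe} and Corollary \ref{cor:Pois}. Section \ref{sec:Couette} treats the critical layer of the Couette flow, and Section \ref{sec:general} completes the proof of Theorem \ref{thm:MH}.

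\section{Preliminaries}\label{sec:prelim}
We first reduce \eqref{eq:lin} to an ordinary differential system with real phase speed, and then introduce the weights. After a change of the unit of time, we assume throughout that $\min N=1$ and $N\le\Lambda$. In Theorem \ref{thm:allRe} we take $\Lambda=1$.

\subsection{Decoupling and neutral modes}
Consider a normal mode with $k>0$. By incompressibility,
\[
v^y=-ik\psi,\qquad (k_xv^x+k_zv^z)/k=\psi'
\]
for some function $\psi(y)$. The remaining horizontal component of $\vv$ solves an advection-diffusion equation forced by $v^y$, so the mode is damped if $(\psi,b)=0$. The pair $(\psi,b)$ solves the two-dimensional problem with wave number $k$ and profile $(k_x/k)U$. We therefore introduce the family
\[
\cF=\Big\{\big(\theta U,\sqrt{(1-t)N^2+t\Lambda^2}\,\big):\ \theta\in[-1,1],\ t\in[0,1]\Big\},
\]
which is compact and connected in $C^2\times C^1$. Conditions \eqref{eq:MH} and \eqref{eq:strong} are inherited by all its elements. From now on $(U,N)$ denotes any one of them. Set
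\[
s=-ikc,\qquad \ell=U-c,\qquad \eps=\nu/k,\qquad \varkappa=\kappa/k,\qquad \Delta=\de_y^2-k^2 .
\]
Eliminating the pressure gives
\begin{align}
\ell\Delta\psi-\ell''\psi+b&=-i\eps\Delta^2\psi,\label{eq:psi}\\
\ell b-N^2\psi&=-i\varkappa\Delta b,\label{eq:b}
\end{align}
with $\psi=\psi'=b=0$ at $y=\pm1$. A nonzero solution with $c\in\R$ is called a \emph{neutral mode}.

\begin{lemma}\label{lem:neutral}
Fix $k,\nu,\kappa>0$. If no element of $\cF$ has a neutral mode, then all normal modes with this value of $k$ are damped. Moreover, the phase speeds of neutral modes are bounded by a constant depending only on $\cF$.
\end{lemma}

\begin{proof}
On the space of triples $(\psi',-ik\psi,b)$ with $\psi\in H^1_0$ and $b\in L^2$, endowed with the $L^2$ norm, the two-dimensional problem is generated by $A+S+Q$. The dissipative part $A$ is self-adjoint and negative, with compact resolvent. The transport part $S$ is bounded and skew-adjoint. The operator $Q$ collects the terms $U'v^y$, $b\,e_y$ and $N^2v^y$, and it is bounded. Both $S$ and $Q$ depend continuously on $(U,N)$.

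Hence the eigenvalues with $\Re s\ge0$ stay in a fixed bounded set. If none lies on $i\R$, their total multiplicity is constant on $\cF$. It vanishes at $(U,N)=(0,\Lambda)$, where $\|\vv\|_{L^2}^2+\Lambda^{-2}\|b\|_{L^2}^2$ is strictly decreasing.

For the last claim, test \eqref{eq:psi} with $\overline\psi$ and \eqref{eq:b} with $\overline b$. The real parts give
\[
\int(U-c)\big(|\psi'|^2+k^2|\psi|^2+|b|^2\big)=\Re\int\big(U'\psi\overline{\psi'}+(1+N^2)b\overline\psi\big),
\]
and we conclude by the Poincar\'e inequality.
\end{proof}

We will use Rouch\'e's theorem in the following form \cite{GoSi}. Let $F(s)$ be a holomorphic family of operators near a closed disc, with $F(s)-I$ compact. Suppose that $F$ is invertible on the boundary circle but not at some interior point. Then the same is true of every such family that is close enough to $F$ in norm on the circle.

\begin{remark}\label{rem:sharp}
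The operator $Q$ is compact, because $\psi\mapsto v^y$ is compact from $H_0^1$ to $L^2$, and the term $b\,e_y$ is given by the adjoint map. For $\Re s>0$, the operators $(s-A-S)^{-1}$ are bounded by $1/\Re s$ and converge strongly to $(s-S)^{-1}$ as $\nu,\kappa\to0$. So $I-(s-A-S)^{-1}Q$ converges in norm, locally uniformly in $s$. By Rouch\'e's theorem, every inviscid growing mode persists for small $\nu$ and $\kappa$.
\end{remark}

\subsection{Choice of weights and the energy identity}
From now on $c$ is real. Let
\[
\gamma=\min\{1,\sqrt{\Pran}\},\qquad \delta=(\eps\gamma^2)^{1/3},
\]
so that $\gamma^2\varkappa\le\eps$, and let $K\ge1$ be such that $\|U'\|_{L^\infty}\le K\gamma$. Fix a smooth, even, positive function $\sfm$ with $\sfm(t)=1/|t|$ for $|t|\ge1$. We define
\begin{equation}\label{def:weights}
m=\frac1\delta\,\sfm\Big(\frac\ell\delta\Big),\qquad H=\frac1{\gamma m}\approx\frac{\delta+|\ell|}{\gamma},\qquad h=\min\Big\{H,\frac1k,1\Big\}.
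\end{equation}
The length $h$ should be thought of as the local wavelength. Since $|\sfm'|\lesssim\sfm^2$ and $|\sfm''|\lesssim\sfm^3$, we have
\begin{equation}\label{bd:m}
|H'|\lesssim\frac{|U'|}\gamma,\qquad \frac{|m'|}m\lesssim\frac{|U'|}{\gamma H},\qquad \frac{|m''|}m\lesssim\frac{|U'|^2}{\gamma^2H^2}+\frac{|U''|}{\gamma H},\qquad \eps\lesssim\gamma H^3 .
\end{equation}
Moreover, $(m\ell)'$ is supported in $\{|\ell|\le\delta\}$, where $\eps\approx\gamma H^3$. Hence
\begin{equation}\label{bd:ml}
|(m\ell)'|\lesssim \frac{|U'|}{\gamma}\,\frac{\eps m}{H^3}.
\end{equation}
The dissipation, amplitude and remainder densities are
\begin{align*}
\cD&=\eps m\big(|\psi''|^2+2k^2|\psi'|^2+k^4|\psi|^2\big)+\varkappa mN^{-2}\big(|b'|^2+k^2|b|^2\big),\\
\cA&=\eps m\big(h^{-4}|\psi|^2+h^{-2}|\psi'|^2\big)+\varkappa mh^{-2}|b|^2,\\
\cR&=\eps\Re\big[\psi''(2m'\overline{\psi'}+m''\overline\psi)+2k^2m'\psi'\overline\psi\big]+\varkappa(mN^{-2})'\Re(b'\overline b)-(m\ell)'\Im(\psi'\overline\psi).
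\end{align*}

\begin{lemma}\label{lem:energy}
Every solution of \eqref{eq:psi}--\eqref{eq:b} satisfies $\cD+\cR=\mathcal J'$, where
\begin{equation}\label{def:J}
\mathcal J=-m\ell\Im(\psi'\overline\psi)-\eps\Re\big[m\psi'''\overline\psi-\psi''(m\overline\psi)'-2k^2m\psi'\overline\psi\big]+\varkappa mN^{-2}\Re(b'\overline b).
\end{equation}
In particular, a neutral mode satisfies
\begin{equation}\label{eq:energy}
\int_{-1}^1(\cD+\cR)=0 .
\end{equation}
Furthermore, there is $C_0=C_0(K,\Lambda)$ such that
\begin{equation}\label{bd:R}
|\cR|\le C_0\,\sigma\,\cA^{1/2}(\cD+\cA)^{1/2},\qquad \sigma:=\frac hH\frac{|U'|}{\gamma}+h\Big(\frac{|U''|}\gamma+|N'|\Big).
\end{equation}
\end{lemma}

\begin{proof}
The equations give
\[
\eps\Re(\Delta^2\psi\,\overline\psi)=-\ell\Im(\psi''\overline\psi)-\Im(b\overline\psi),\qquad
\varkappa N^{-2}\Re(\Delta b\,\overline b)=-\Im(b\overline\psi).
\]
Differentiate \eqref{def:J} and insert these two relations. The terms $m\ell\Im(\psi''\overline\psi)$ and $m\Im(b\overline\psi)$ cancel, and what is left is $\cD+\cR$. Since $\mathcal J(\pm1)=0$, we obtain \eqref{eq:energy}.

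By \eqref{bd:m}, \eqref{bd:ml} and $h\le H$, we have
\[
h|m'|+h^2|m''|+h|(mN^{-2})'|\lesssim\sigma m,\qquad |(m\ell)'|\lesssim\sigma\eps mh^{-3}.
\]
Together with $k\le1/h$, this gives \eqref{bd:R}.
\end{proof}

\subsection{Notation and conventions}
\begin{itemize}
\item Primes denote derivatives in the variable at hand, and $\omega=\Delta\psi$ is the vorticity.
\item Integrals are over $(-1,1)$ unless otherwise indicated.
\item In Sections \ref{sec:prelim} and \ref{sec:strong}, the constants in $\lesssim$ and $\approx$ depend only on $K$ and $\Lambda$. In Section \ref{sec:general} they may depend on $\cF$ and $\Pran$, but never on $\eps$, $k$, $c$ or the parameter $M$ used there.
\end{itemize}

\section{Strongly stratified shears}\label{sec:strong}
To use \eqref{bd:R}, we need to bound $\cA$ by $\cD$. By \eqref{bd:m}, we can fix $c_1=c_1(K)\in(0,1/2]$ such that $c_1|H'|\le1/4$. For $y\in(-1,1)$ and $\Sigma\subset(-1,1)$, let
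\[
I_y=\big(y-c_1h(y),\,y+c_1h(y)\big)\cap(-1,1),\qquad \Sigma^+=\bigcup_{y\in \Sigma}I_y .
\]

\begin{proposition}\label{prop:Hardy}
There are $c_2\in(0,1]$ and $C_1$, depending only on $K$ and $\Lambda$, such that the following holds. Let $h_*\in(0,1]$ satisfy $h_*\|U''\|_{L^\infty}\le c_2\gamma$. Then every neutral mode satisfies
\begin{align}
\int_\Sigma\cA&\le C_1\int_{\Sigma^+}\cD\qquad\text{for every measurable }\Sigma\subset\{h<h_*\},\label{eq:Hardyloc}\\
\int_{\{h\ge h_*\}}\cA&\le C_1h_*^{-5}\int\cD .\label{eq:Hardyglob}
\end{align}
\end{proposition}

We first derive the results that hold at all Reynolds numbers.

\begin{proof}[Proof of Theorem \ref{thm:allRe}]
Here $N\equiv1$. For $c_0\le c_2$ we can take $K=\Lambda=h_*=1$, and $\sigma\le c_0$. By \eqref{eq:energy}, \eqref{bd:R} and Proposition \ref{prop:Hardy}, a neutral mode satisfies
\[
\int\cD\le\int|\cR|\le C_0c_0(1+2C_1)\int\cD .
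\]
This is impossible if $c_0$ is small. Lemma \ref{lem:neutral} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Pois}]
The first statement follows from Theorem \ref{thm:allRe}. For the second, we use the original unit of time. By \cite{GGN}, there are $\nu,k>0$ for which the Orr--Sommerfeld operator $L$ of the unstratified Poiseuille flow has an eigenvalue $s_0$ with $\Re s_0>0$. Fix them, together with a point $s_1$ in the resolvent set of $L$.

For $\Re s>0$ we can solve for the buoyancy: $b=-N^2(s+ikU-\kappa\Delta)^{-1}v^y$. The inverse has norm at most $(\Re s+\kappa k^2)^{-1}$ on $L^2$. Near $s_0$, the stratified problem thus reads $(s-L+T(s))\vv=0$, where $T$ is holomorphic and $\|T(s)\|\le CN^2\min\{1,\Pran\}$. It remains to apply Rouch\'e's theorem to the compact perturbation of the identity $(s_1-L)^{-1}(s-L+T(s))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Hardy}}
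We start with \eqref{eq:Hardyglob}. If $h(y)\ge h_*$, then $H(y)\ge h_*$. Since $|H'|\lesssim1$, we get $\max H\lesssim H(y)/h_*$, that is, $m(y)\lesssim h_*^{-1}\min m$. The bound now follows from the Poincar\'e inequality for $\psi$, $\psi'$ and $b$, all of which vanish at the walls.

To prove \eqref{eq:Hardyloc}, it suffices to show that
\begin{equation}\label{eq:HardyI}
\int_{I}\cA\lesssim\int_I\cD,\qquad I=I_y,\quad h(y)<h_* .
\end{equation}
Indeed, any compact subset of $\Sigma$ is covered by finitely many such intervals, with overlap at most two. On $I$, the functions $m$, $H$ and $h$ are comparable to their values at $y$, and $|I|\approx h(y)$. If $h(y)=1/k$, then $\cA\lesssim\cD$ pointwise on $I$. So we may assume that $h(y)=H(y)$.

In the rest of the proof, $H$ stands for $H(y)$ and $\|\cdot\|$ for the norm of $L^2(I)$. We have $kH\le1$, and on $I$
\begin{equation}\label{bd:ell}
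|\ell|\lesssim\gamma H,\qquad|\ell'|\lesssim\gamma,\qquad|\ell''|\le c_2\gamma/H .
\end{equation}
Define $G\geq0$ by $\eps m(y)G^2=\int_I\cD$, so that
\[
\|\psi''\|+\|\omega\|\lesssim G,\qquad \|b'\|+k\|b\|\lesssim(\eps/\varkappa)^{1/2}G .
\]
We call $\zeta\in H^2_0(I)$ \emph{admissible} if $\|\zeta\|+H\|\zeta'\|+H^2\|\zeta''\|\lesssim1$. Test \eqref{eq:psi} with such a function and integrate the viscous term by parts twice. By \eqref{bd:ell} and $\eps\lesssim\gamma H^3$,
\begin{equation}\label{bd:bzeta}
\Big|\int_Ib\overline\zeta\Big|\lesssim\gamma H\big(G+c_2H^{-2}\|\psi\|\big).
\end{equation}

\medskip\noindent\textbf{Estimate on $\psi$.}
Let $\psi_0$ be the $L^2(I)$-projection of $\psi$ on affine functions, so that $\|\psi-\psi_0\|\lesssim H^2G$. Let $\varphi\ge0$ be a fixed bump function, rescaled to $I$. If $\psi_0\ne0$, set $\zeta=\varphi\psi_0/\|\psi_0\|$. Then $\zeta$ is admissible, and so is $\ell\zeta/(\gamma H)$ by \eqref{bd:ell}. Also $\int_IN^2\psi_0\overline\zeta\gtrsim\|\psi_0\|$. Testing \eqref{eq:b} with $\zeta$ and using \eqref{bd:bzeta}, we find
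\[
\|\psi_0\|\lesssim H^2G+\gamma^2H^2\big(G+c_2H^{-2}\|\psi\|\big)+(\eps\varkappa)^{1/2}H^{-1}G .
\]
Now $\gamma\le1$ and $(\eps\varkappa)^{1/2}\le\eps/\gamma\lesssim H^3$. Hence $\|\psi\|\lesssim H^2G+c_2\|\psi\|$. For $c_2$ small we obtain $\|\psi\|\lesssim H^2G$, and then $\|\psi'\|\lesssim HG$ by interpolation.

\medskip\noindent\textbf{Estimate on $b$.}
By the Poincar\'e inequality and \eqref{bd:bzeta} with $\zeta=\varphi/\|\varphi\|$,
\[
\|b\|\lesssim H\|b'\|+\gamma HG\lesssim(\eps/\varkappa)^{1/2}HG .
\]
These bounds give \eqref{eq:HardyI}. \qed

\section{The Couette flow}\label{sec:Couette}
Near a simple zero of $\ell$, and at scale $\delta$, every shear looks like the Couette flow. In this section we therefore consider \eqref{eq:psi}--\eqref{eq:b} on the whole line, with constant $N\equiv n$ and $\ell=aY$:
\begin{equation}\label{eq:Couette}
aY\Delta\Psi+B=-i\eps\Delta^2\Psi,\qquad aYB-n^2\Psi=-i\varkappa\Delta B,\qquad Y\in\R .
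\end{equation}
We define $\cD$, $\cR$ and $\mathcal J$ as before, with $m=\sfm(aY)$. The density $\cD+\cR$ has no sign, but its integral does.

\begin{proposition}\label{prop:Couette}
Let $a\ne0$, $n>|a|/2$, $\eps,\varkappa>0$ and $k\ge0$. Let $(\Psi,B)$ solve \eqref{eq:Couette}, with $\jap{Y}^{-5/2}(\Psi,B)\in L^2(\R)$. If $k>0$, then $(\Psi,B)=0$. If $k=0$, the limit
\[
\mathcal I=\lim_{M\to\infty}\int_{-M}^M(\cD+\cR)\,\dd Y
\]
exists, and it is positive unless $(\Psi,B)=0$.
\end{proposition}

\begin{proof}
By reflection we may assume that $a>0$. Take the Fourier transform in the sense of tempered distributions, with dual variable $\eta$. Set $p=k^2+\eta^2$ and $\widehat\omega=-p\widehat\Psi$. Then
\begin{equation}\label{eq:Fourier}
a\,\widehat\omega'=\eps p\,\widehat\omega+i\widehat B,\qquad a\,\widehat B'=\varkappa p\,\widehat B-in^2\widehat\Psi .
\end{equation}
Where $p>0$, this is a regular system $aV'=\mathsf M V$ for $V=(\widehat\omega,\widehat B)$, and $\mathsf M=p\operatorname{diag}(\eps,\varkappa)+O(1)$ for $|\eta|\ge1$. It is the system of \cite{BCZD} with dissipation, the frequency playing the role of time.

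\medskip\noindent\textbf{Vanishing for $\eta>0$.}
Every solution of the adjoint system $aW'=-\mathsf M^*W$ decays faster than any power as $\eta\to+\infty$, together with its derivatives. The product $V\cdot\overline W$ is constant. Test \eqref{eq:Fourier} with the Schwartz function $\chi\overline W$, where $\chi$ is supported in $(1,\infty)$ and equals $1$ near $+\infty$. We get $\int\chi'\,V\cdot\overline W=0$, so the constant is zero for every $W$. Thus $V=0$ on $(0,\infty)$. If $k>0$, the system is regular on $\R$, and $V$ vanishes identically.

\medskip\noindent\textbf{Behavior at $\eta=0$.}
Let now $k=0$. For $\eta<0$,
\[
a\eta\frac{\dd}{\dd\eta}\begin{pmatrix}\widehat\omega\\ \eta\widehat B\end{pmatrix}
=\left[\begin{pmatrix}0&i\\ in^2&a\end{pmatrix}+\eta^3\begin{pmatrix}\eps&0\\0&\varkappa\end{pmatrix}\right]\begin{pmatrix}\widehat\omega\\ \eta\widehat B\end{pmatrix}.
\]
The origin is a regular singular point, with exponents $\frac12\pm i\mu$, where
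\[
\mu=(n^2/a^2-1/4)^{1/2}>0 .
\]
Both eigenvectors have a nonzero first component. By Frobenius theory, for $\eta<0$,
\begin{equation}\label{eq:Frob}
\widehat\Psi=\sum_\pm|\eta|^{-\frac32\mp i\mu}f_\pm(\eta),\qquad \widehat B=\sum_\pm|\eta|^{-\frac12\mp i\mu}g_\pm(\eta),
\end{equation}
where $f_\pm$ and $g_\pm$ are entire, and $f_+(0)=f_-(0)=0$ only for the zero solution. All solutions decay rapidly as $\eta\to-\infty$, together with their derivatives.

Replace each $|\eta|^\lambda$ in \eqref{eq:Frob} by the homogeneous distribution $\eta_-^\lambda$. As the exponents are not integers, multiplication by $\eta$ and differentiation obey the usual rules, and we obtain a tempered solution of \eqref{eq:Fourier} on $\R$. It differs from ours by a solution supported at $\eta=0$, which corresponds to a polynomial solution of \eqref{eq:Couette}. For a nonzero polynomial solution with $\deg\Psi=d$, the leading coefficients would give $d\ge1$ and $a^2d(d-1)+n^2=0$. This is impossible, so \eqref{eq:Frob} holds on $\R$ in the sense of distributions.

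\medskip\noindent\textbf{Computation of $\mathcal I$.}
For non-integer $\lambda$, the inverse Fourier transform of $\eta_-^\lambda$ is a nonzero multiple of $(Y-i0)^{-\lambda-1}$ \cite[Section 7.1]{Hormander}. Taylor expanding $f_\pm$ and $g_\pm$ at the origin, we find that, as $|Y|\to\infty$ and for every $j\ge0$,
\[
\de_Y^j\Big[\Psi-\sum_\pm A_\pm(Y-i0)^{\frac12\pm i\mu}\Big]=O(|Y|^{-\frac12-j}),\qquad \de_Y^jB=O(|Y|^{-\frac12-j}).
\]
Here $A_\pm$ is a nonzero multiple of $f_\pm(0)$. Since $Y-i0=|Y|\e^{-i\pi}$ for $Y<0$,
\[
\Im(\Psi'\overline\Psi)\longrightarrow
\begin{cases}\mu\big(|A_+|^2-|A_-|^2\big),& Y\to+\infty,\\[2pt]
-\mu\big(\e^{2\pi\mu}|A_+|^2-\e^{-2\pi\mu}|A_-|^2\big),& Y\to-\infty .\end{cases}
\]
In \eqref{def:J}, the terms containing $\eps$ or $\varkappa$ are $O(|Y|^{-3})$, and $m\ell=\operatorname{sgn}Y$ for large $|Y|$. By Lemma \ref{lem:energy},
\[
\mathcal I=\mathcal J(+\infty)-\mathcal J(-\infty)=\mu\big(\e^{2\pi\mu}-1\big)|A_+|^2+\mu\big(1-\e^{-2\pi\mu}\big)|A_-|^2 ,
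\]
which proves the proposition.
\end{proof}

\section{Shears under the Miles--Howard condition}\label{sec:general}
We now fix the constants. Under \eqref{eq:MH} we have $|U'|\le2\Lambda$, so we can take $K=2\Lambda/\gamma$. With $C_0$ and $C_1$ from Lemma \ref{lem:energy} and Proposition \ref{prop:Hardy}, set
\begin{equation}\label{def:constants}
\sigma_*=\frac1{2C_0(1+C_1)},\qquad a_*=\frac{\gamma\sigma_*}2,\qquad R_*=\frac{4\Lambda^2}{a_*^2}.
\end{equation}
These numbers depend only on $\Pran$ and $\Lambda$. The condition at the walls gives $|U'(\pm1)|\le a_*/2$. Theorem \ref{thm:MH} follows from Lemma \ref{lem:neutral} and the next result.

\begin{theorem}\label{thm:noneutral}
Assume \eqref{eq:MH}, with $R_*$ as in \eqref{def:constants}. There is $\eps_0>0$ such that no element of $\cF$ has a neutral mode with $\eps\le\eps_0$ and $k>0$.
\end{theorem}

\subsection{Symmetric variables and the energy functional}
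On an interval where $\ell\ne0$, we introduce a displacement and a pressure, both with viscous corrections:
\[
\xi=\frac\psi\ell+\frac{i\eps\omega}{\ell^2},\qquad \Pi=\ell\psi'-\ell'\psi+i\eps\omega'-\frac{i\varkappa b'}{\ell}.
\]
Equation \eqref{eq:psi} reads $(\ell\psi'-\ell'\psi+i\eps\omega')'=k^2\ell\psi-b+i\eps k^2\omega$. Substituting $b=(N^2\psi-i\varkappa\Delta b)/\ell$, we obtain
\begin{equation}\label{eq:xiPi}
\xi'=\frac{\Pi}{\ell^2}+\frac{i(\varkappa b'-2\eps\ell'\omega)}{\ell^3},\qquad
\Pi'=(k^2\ell^2-N^2)\xi+\frac{i(\eps N^2\omega+\varkappa\ell'b'-\varkappa k^2\ell b)}{\ell^2}.
\end{equation}
The corrections were chosen so that the error terms involve only quantities controlled by $\cD$. The symmetric variables are
\[
Z_1=|\ell|^{1/2}\xi,\qquad Z_2=|\ell|^{-1/2}\Pi .
\]
With $\varsigma=\operatorname{sgn}\ell$, they solve
\begin{equation}\label{eq:symm}
\de_y\begin{pmatrix}Z_1\\Z_2\end{pmatrix}
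=\frac1{|\ell|}\begin{pmatrix}\frac12\varsigma U'&1\\-N^2&-\frac12\varsigma U'\end{pmatrix}\begin{pmatrix}Z_1\\Z_2\end{pmatrix}
+\begin{pmatrix}0\\k^2|\ell|Z_1\end{pmatrix}+r,
\end{equation}
where
\begin{equation}\label{bd:r}
|r|\lesssim|\ell|^{-5/2}\big(\eps|\omega|+\varkappa|b'|+\varkappa k^2|\ell||b|\big).
\end{equation}
The singular matrix in \eqref{eq:symm} has the structure found in \cite{BCZD}, and we use the corresponding functional
\[
E=N^2|Z_1|^2+|Z_2|^2+\varsigma U'\Re(Z_1\overline{Z_2}).
\]

\begin{lemma}\label{lem:E}
Under \eqref{eq:MH}, we have $E\approx|Z_1|^2+|Z_2|^2$ and
\begin{equation}\label{bd:E}
|E'|\lesssim(1+k^2|\ell|)E+|r|E^{1/2}.
\end{equation}
This also holds, with $r=0$, for solutions of \eqref{eq:psi}--\eqref{eq:b} with $\eps=\varkappa=0$ and $k\geq0$.
\end{lemma}

\begin{proof}
The form $E$ is coercive because $4N^2-|U'|^2$ is bounded below by a positive constant on $\cF$. Let $X=\Re(Z_1\overline{Z_2})$. The contribution of the singular matrix to $|\ell|E'$ is
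\[
N^2\big(\varsigma U'|Z_1|^2+2X\big)-\big(\varsigma U'|Z_2|^2+2N^2X\big)+\varsigma U'\big(|Z_2|^2-N^2|Z_1|^2\big)=0 .
\]
The remaining terms come from $N'$, from $U''$, and from the last two terms of \eqref{eq:symm}. They satisfy \eqref{bd:E}.
\end{proof}

\subsection{Critical layers}
We prove Theorem \ref{thm:noneutral} by contradiction. Consider a sequence of neutral modes with $\eps\to0$, normalized by $\int\cD=1$. We omit the index of the sequence, and $\lim$ or $\limsup$ without a subscript refers to it. Note that $\delta\to0$ and $\varkappa\approx\eps$. By Lemma \ref{lem:neutral} and compactness, we may assume that
\[
(U,N)\to(U_\infty,N_\infty)\ \text{ in }C^2\times C^1,\qquad c\to c_\infty,\qquad k\to k_\infty\in[0,\infty],\qquad k\delta\to\alpha\in[0,\infty].
\]
Fix $h_*\in(0,1]$ such that, on $\cF$,
\[
h_*\|U''\|_{L^\infty}\le c_2\gamma,\qquad h_*\big(\gamma^{-1}\|U''\|_{L^\infty}+\|N'\|_{L^\infty}\big)\le\sigma_*/2 .
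\]
By Proposition \ref{prop:Hardy}, $\int\cA\lesssim1$. We define
\[
\cB=\{h\ge h_*\}\cup\{h|U'|\ge a_*H\}.
\]
Outside $\cB$ we have $\sigma\le\sigma_*$. Therefore \eqref{bd:R}, \eqref{eq:Hardyloc} and \eqref{def:constants} give
\begin{equation}\label{bd:good}
\int_\Sigma|\cR|\le\frac12\int_{\Sigma^+}\cD\qquad\text{for every measurable }\Sigma\subset(-1,1)\setminus\cB .
\end{equation}
Since $h\le\min\{H,1/k\}$, we also have
\begin{equation}\label{bd:bad}
|U'|\ge a_*\quad\text{and}\quad k(\delta+|\ell|)\lesssim1\qquad\text{on }\{h|U'|\ge a_*H\}.
\end{equation}
If $\alpha=\infty$, then $k\to\infty$ and $\cB$ is eventually empty, so \eqref{bd:good} contradicts \eqref{eq:energy}. From now on $\alpha<\infty$.

The set
\[
\{y:\ U_\infty(y)=c_\infty,\ |U_\infty'(y)|\ge a_*\}
\]
is finite and possibly empty. It does not contain $\pm1$, by the condition at the walls. Each of its points $y_i^\infty$ has a fixed neighborhood in $(-1,1)$ on which $|U'|\ge a_*/2$. Eventually, $\ell$ has exactly one zero $y_i$ in this neighborhood, and $y_i\to y_i^\infty$. For $M,d>0$, let
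\[
\cL_M=\bigcup_i\{|y-y_i|\le M\delta\},\qquad \mathcal V_d=\bigcup_i\{|y-y_i|\le d/\jap k\}.
\]
We can fix $d,\rho>0$ so that, eventually, the intervals forming $\mathcal V_{2d}$ are disjoint and lie in these neighborhoods, and
\begin{equation}\label{eq:cover}
\cB\subset\mathcal V_d\quad\text{if }k_\infty=\infty,\qquad\qquad \cB\subset\mathcal V_d\cup\{|\ell|\ge\rho\}\quad\text{if }k_\infty<\infty .
\end{equation}
Indeed, by \eqref{bd:bad}, points of $\{h|U'|\ge a_*H\}$ at which $\ell\to0$ can accumulate only at the $y_i^\infty$. If $k_\infty=\infty$, the set $\{h\ge h_*\}$ is eventually empty, and \eqref{bd:bad} gives the claim with $d$ large. If $k_\infty<\infty$, we take $d$ small and use that $\delta+|\ell|\gtrsim1$ on $\{h\ge h_*\}$.

Near each $y_i$ we rescale by
\[
y=y_i+\delta Y,\qquad \psi=\delta^{1/2}\Psi(Y),\qquad b=\delta^{-1/2}B(Y).
\]
Then $(\Psi,B)$ solves \eqref{eq:psi}--\eqref{eq:b} with $(\ell,k,\eps,\varkappa)$ replaced by $(\ell/\delta,\,k\delta,\,\gamma^{-2},\,\gamma^{-2}\Pran^{-1})$. The quantities $\cD\,\dd y$, $\cR\,\dd y$, $Z_1$ and $Z_2$ keep their form. Moreover $\ell/\delta\to a_iY$ in $C^2_{\rm loc}$ and $N\to n_i$ in $C^1_{\rm loc}$, where $a_i=U'_\infty(y_i^\infty)$ and $n_i=N_\infty(y_i^\infty)>|a_i|/2$.

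Since $\int\cA\lesssim1$ and $h\le H\lesssim\delta\jap Y$, the functions $\jap Y^{-5/2}(\Psi,B)$ are bounded in $L^2$. The rescaled system is a regular linear ordinary differential system with convergent coefficients. Its fundamental matrices converge locally uniformly, so the $L^2$ bound controls the Cauchy data. Along a subsequence, therefore,
\begin{equation}\label{eq:inner}
(\Psi,B)\to(\Psi_i,B_i)\qquad\text{in }C^3_{\rm loc}\times C^1_{\rm loc}.
\end{equation}
Each limit satisfies the assumptions of Proposition \ref{prop:Couette}, with wave number $\alpha$. Let $\mathcal I_i\ge0$ be the corresponding integral, which we set equal to zero if $\alpha>0$. Then
\begin{equation}\label{eq:innerflux}
\lim_{M\to\infty}\lim\int_{\cL_M}(\cD+\cR)=\sum_i\mathcal I_i .
\end{equation}
If all the $\mathcal I_i$ vanish, so do all the limits $(\Psi_i,B_i)$. In that case, since $h\gtrsim\delta$,
\begin{equation}\label{eq:innerzero}
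\lim\int_{\cL_M}\big(\cD+|\cR|+\cA\big)=0\qquad\text{for every }M .
\end{equation}

It remains to control the part of $\cB$ that lies outside the critical layers.

\begin{proposition}\label{prop:outer}
Let $\mathcal T_M=(\cB\cup\cL_{2M})\setminus\cL_M$. Then $\displaystyle\lim_{M\to\infty}\limsup\int_{\mathcal T_M}\cA=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:noneutral}]
Let $\Sigma=(-1,1)\setminus(\cB\cup\cL_{2M})$. For $y\in\Sigma$ and $M$ large, we have for each $i$
\[
c_1h(y)\le c_1H(y_i)+\tfrac14|y-y_i|<\tfrac12|y-y_i| ,
\]
because $H(y_i)\lesssim\delta$. Hence $\Sigma^+$ does not meet $\cL_M$. We use \eqref{bd:good} on $\Sigma$, and \eqref{bd:R} with $\sigma\lesssim1$ on $\mathcal T_M$. The identity \eqref{eq:energy} then yields
\begin{equation}\label{eq:final}
\frac12\int_{(-1,1)\setminus\cL_M}\cD+\int_{\cL_M}(\cD+\cR)\le C\Big(\int_{\mathcal T_M}\cA\Big)^{1/2}.
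\end{equation}
Pass to the limit along the sequence, and then let $M\to\infty$. By \eqref{eq:innerflux} and Proposition \ref{prop:outer}, $\sum_i\mathcal I_i\le0$. So all the $\mathcal I_i$ vanish, and \eqref{eq:innerzero} holds. Since $\int\cD=1$, the left-hand side of \eqref{eq:final} then tends to $1/2$ for every $M$. This contradicts Proposition \ref{prop:outer}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:outer}}
Suppose first that $\alpha>0$. Then $k_\infty=\infty$, and \eqref{eq:cover} gives $\mathcal T_M\subset\cL_{2M}$ eventually, provided that $M>d/\alpha$. The claim follows from \eqref{eq:innerzero}.

Let now $\alpha=0$. Then $\cL_{2M}\subset\mathcal V_d$ eventually. By \eqref{eq:cover}, it suffices to estimate $\cA$ on $\mathcal V_d\setminus\cL_M$ and, when $k_\infty<\infty$, on $\{|\ell|\ge\rho\}$.

\medskip\noindent\textbf{Estimate on $\mathcal V_d\setminus\cL_M$.}
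Let $M_0=2/a_*$. On each component of $\mathcal V_{2d}\setminus\cL_{M_0}$ we have
\[
\delta\le|\ell|\approx|y-y_i|\lesssim\jap k^{-1},\qquad m=|\ell|^{-1},\qquad h\approx|\ell| .
\]
There, with $\cA_0=\eps|\ell|^{-5}|\psi|^2$,
\[
\cA\approx\cA_0+\eps|\ell|^{-3}\big(|\psi'|^2+|b|^2\big),\qquad |r|\lesssim\eps^{1/2}\ell^{-2}\cD^{1/2}.
\]
Since $\eps\approx\delta^3$, for every $M\ge M_0$,
\begin{equation}\label{bd:M3}
\int_{\mathcal V_{2d}\setminus\cL_M}\eps\ell^{-4}+\sup_{\mathcal V_{2d}\setminus\cL_M}\eps|\ell|^{-3}\lesssim M^{-3}.
\end{equation}
Thus both $|r|$ and $1+k^2|\ell|$ have bounded integrals over $\mathcal V_{2d}\setminus\cL_{M_0}$. By \eqref{eq:inner}, $E$ is bounded at the points $y_i\pm M_0\delta$. Lemma \ref{lem:E} and the Gr\"onwall inequality give $E\lesssim1$ on $\mathcal V_{2d}\setminus\cL_{M_0}$.

By the definition of $Z_1$, we have $\cA_0\lesssim\eps\ell^{-4}E+\eps^2\ell^{-6}\cD$. So \eqref{bd:M3} implies, for $M\ge2M_0$,
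\begin{equation}\label{bd:A0}
\int_{\mathcal V_{2d}\setminus\cL_{M/2}}\cA_0\lesssim M^{-3}.
\end{equation}
To recover $\psi'$ and $b$, take a cutoff $0\le\chi\le1$ that equals $1$ on $\mathcal V_d\setminus\cL_M$, is supported in $\mathcal V_{2d}\setminus\cL_{M/2}$, and satisfies $|\chi'|\lesssim|\ell|^{-1}$. An integration by parts gives
\[
\int\eps\chi^2|\ell|^{-3}|\psi'|^2\lesssim\int_{\operatorname{supp}\chi}\cA_0^{1/2}(\cD+\cA)^{1/2}.
\]
Testing \eqref{eq:b} with $\eps\chi^2\ell^{-1}|\ell|^{-3}\,\overline b$ gives
\[
\int\eps\chi^2|\ell|^{-3}|b|^2\lesssim\int_{\operatorname{supp}\chi}\Big((\cA_0\cA)^{1/2}+\eps|\ell|^{-3}(\cD+\cA)\Big).
\]
Recalling \eqref{bd:M3}, \eqref{bd:A0} and $\int(\cD+\cA)\lesssim1$, we conclude that $\int_{\mathcal V_d\setminus\cL_M}\cA\lesssim M^{-3/2}$.

\medskip\noindent\textbf{Estimate on $\{|\ell|\ge\rho\}$ when $k_\infty<\infty$.}
Since $c$ is bounded, $m\gtrsim1$. Hence $\eps^{1/2}(\psi,b)$ is bounded in $H^2_0\times H^1_0$. Along any subsequence, a further subsequence converges to some $(\phi,\beta)$, weakly in this space and strongly in $H^1\times L^2$. The limit solves \eqref{eq:psi}--\eqref{eq:b} with $\eps=\varkappa=0$ and coefficients $\ell_\infty=U_\infty-c_\infty$, $N_\infty$, $k_\infty$.

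Let $J$ be a component of $\{\ell_\infty\ne0\}\cap(-1,1)$. On $J$, the functional of the limit satisfies
\[
E\approx|\ell_\infty|^{-1}|\phi|^2+|\ell_\infty||\phi'|^2 ,
\]
and $|E'|\lesssim E$ by Lemma \ref{lem:E}. So either $E\equiv0$ on $J$, or $\inf_JE>0$. Suppose that the second alternative holds. From $\int\cA\lesssim1$, $h\lesssim\delta+|\ell|$ and Fatou's lemma,
\[
\inf_JE\,\int_J\ell_\infty^{-4}\lesssim\int_J\big(|\ell_\infty|^{-5}|\phi|^2+|\ell_\infty|^{-3}|\phi'|^2\big)<\infty .
\]
As $\ell_\infty$ is Lipschitz, it cannot vanish at an endpoint of $J$. The endpoints are therefore the walls, and there the no-slip condition $\phi=\phi'=0$ forces $E=0$. This is a contradiction.

We conclude that $\phi=0$ on $\{\ell_\infty\ne0\}$, and $\beta=N_\infty^2\phi/\ell_\infty$ vanishes there as well. The set $\{|\ell|\ge\rho\}$ is eventually contained in $\{\ell_\infty\ne0\}$, and $m$ and $h^{-1}$ are bounded on it. The strong convergence gives $\int_{\{|\ell|\ge\rho\}}\cA\to0$, which completes the proof. \qed

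\begin{thebibliography}{99}
\small

\bibitem{ADM} P. Antonelli, M. Dolce and P. Marcati, \emph{Linear stability analysis of the homogeneous Couette flow in a 2D isentropic compressible fluid}, Ann. PDE 7 (2021).

\bibitem{BR} P. Baldwin and P. H. Roberts, \emph{The critical layer in stratified shear flow}, Mathematika 17 (1970).

\bibitem{BBCZD} J. Bedrossian, R. Bianchini, M. Coti Zelati and M. Dolce, \emph{Nonlinear inviscid damping and shear-buoyancy instability in the two-dimensional Boussinesq equations}, Comm. Pure Appl. Math. 76 (2023).

\bibitem{BCZD} R. Bianchini, M. Coti Zelati and M. Dolce, \emph{Linear inviscid damping for shear flows near Couette in the 2D stably stratified regime}, Indiana Univ. Math. J. 71 (2022).

\bibitem{BB} J. R. Booker and F. P. Bretherton, \emph{The critical layer for internal gravity waves in a shear flow}, J. Fluid Mech. 27 (1967).

\bibitem{BG} F. P. Bretherton and C. J. R. Garrett, \emph{Wavetrains in inhomogeneous moving media}, Proc. Roy. Soc. London A 302 (1968).

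\bibitem{CZDZ} M. Coti Zelati and A. Del Zotto, \emph{Suppression of lift-up effect in the 3D Boussinesq equations around a stably stratified Couette flow}, preprint (2023).

\bibitem{CZDZW} M. Coti Zelati, A. Del Zotto and K. Widmayer, \emph{Stability of viscous three-dimensional stratified Couette flow via dispersion and mixing}, preprint (2024).

\bibitem{CZN} M. Coti Zelati and M. Nualart, \emph{Limiting absorption principles and linear inviscid damping in the Euler--Boussinesq system in the periodic channel}, Comm. Math. Phys. 406 (2025).

\bibitem{Drazin} P. G. Drazin, \emph{The stability of a shear layer in an unbounded heterogeneous inviscid fluid}, J. Fluid Mech. 4 (1958).

\bibitem{EN} A. Enciso and M. Nualart, \emph{Linear inviscid damping for stably stratified Boussinesq flows}, preprint (2025).

\bibitem{Gage} K. S. Gage, \emph{The effect of stable thermal stratification on the stability of viscous parallel flows}, J. Fluid Mech. 47 (1971).

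\bibitem{GR} K. S. Gage and W. H. Reid, \emph{The stability of thermally stratified plane Poiseuille flow}, J. Fluid Mech. 33 (1968).

\bibitem{GaSm} T. Gallay and D. Smets, \emph{Spectral stability of inviscid columnar vortices}, Anal. PDE 13 (2020).

\bibitem{GGB} P. Garaud, B. Gallet and T. Bischoff, \emph{The stability of stratified spatially periodic shear flows at low P\'eclet number}, Phys. Fluids 27 (2015).

\bibitem{GoSi} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. 13 (1971).

\bibitem{GGN} E. Grenier, Y. Guo and T. T. Nguyen, \emph{Spectral instability of general symmetric shear flows in a two-dimensional channel}, Adv. Math. 292 (2016).

\bibitem{Hazel} P. Hazel, \emph{The effect of viscosity and heat conduction on internal gravity waves at a critical level}, J. Fluid Mech. 30 (1967).

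\bibitem{Henry} D. Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Howard} L. N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. 10 (1961).

\bibitem{Koppel} D. Koppel, \emph{On the stability of flow of a thermally stratified fluid under the action of gravity}, J. Math. Phys. 5 (1964).

\bibitem{MSZ} N. Masmoudi, B. Said-Houari and W. Zhao, \emph{Stability of the Couette flow for a 2D Boussinesq system without thermal diffusivity}, Arch. Ration. Mech. Anal. 245 (2022).

\bibitem{MZZ} N. Masmoudi, C. Zhai and W. Zhao, \emph{Asymptotic stability for two-dimensional Boussinesq systems around the Couette flow in a finite channel}, J. Funct. Anal. 284 (2023).

\bibitem{Miles} J. W. Miles, \emph{On the stability of heterogeneous shear flows}, J. Fluid Mech. 10 (1961).

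\bibitem{ML} R. L. Miller and R. S. Lindzen, \emph{Viscous destabilization of stratified shear flow for $\Ri>1/4$}, Geophys. Astrophys. Fluid Dyn. 42 (1988).

\bibitem{PCK} J. P. Parker, C. P. Caulfield and R. R. Kerswell, \emph{The viscous Holmboe instability for smooth shear and density profiles}, J. Fluid Mech. 896 (2020).

\bibitem{TSL} S. A. Thorpe, W. D. Smyth and L. Li, \emph{The effect of small viscosity and diffusivity on the marginal stability of stably stratified shear flows}, J. Fluid Mech. 731 (2013).

\bibitem{YL} J. Yang and Z. Lin, \emph{Linear inviscid damping for Couette flow in stratified fluid}, J. Math. Fluid Mech. 20 (2018).

\bibitem{Zahn} J.-P. Zahn, \emph{Rotational instabilities and stellar evolution}, in Stellar Instability and Evolution, IAU Symposium 59 (1974).

\bibitem{ZZ} C. Zhai and W. Zhao, \emph{Stability threshold of the Couette flow for Navier--Stokes Boussinesq system with large Richardson number $\gamma^2>1/4$}, SIAM J. Math. Anal. 55 (2023).

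\end{thebibliography}

\end{document}
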